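# Six patterns force quasirandomness of Latin squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Král', Lamaison and Mohr proved that the 720 patterns of size 2×3 force quasirandomness of Latin squares. They also showed that 72 generalized patterns with five entries suffice, and that patterns with at most four entries do not. We prove that the minimum size of a forcing set of generalized patterns with at most five entries is exactly six. We also give a forcing set of sixteen ordinary patterns. No proof uses a computer.

## 1. Introduction

A *generalized pattern* is a $k\times\ell$ matrix $M$ that contains each of $1,\dots,m$ exactly once, has $\star$ in all other cells, and has no row or column consisting of stars. The $m=|M|$ numbers are its *entries*. The pattern is *ordinary* if it has no stars.

The density $t(M,L)$ in a Latin square $L$ is the probability that, in a uniformly random $k\times\ell$ submatrix of $L$, the symbols in the non-star cells are ordered as in $M$. A sequence $(L_n)$ of Latin squares with orders tending to infinity is *quasirandom* if $t(M,L_n)\to1/|M|!$ for every ordinary pattern $M$. A set $S$ of generalized patterns is *forcing* if this convergence for all $M\in S$ implies quasirandomness.

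**Previous results.** Confirming a conjecture of Garbe, Hancock, Hladký and Sharifzadeh [5], Cooper, Král', Lamaison and Mohr [2] proved that the 720 ordinary $2\times3$ patterns are forcing. Their proof needs only the 144 patterns with 5 and 6 in the same column. They also gave a forcing set of 72 generalized patterns with five entries, and showed that no set of generalized patterns with at most four entries is forcing. To my knowledge, 144 and 72 are the best bounds known.

The corresponding question for permutations has been studied extensively. There, the forcing set of size 24 of Král' and Pikhurko [6] was reduced to size eight (see [1]), and then to six by Crudele, Dukes and Noel [3]. Kurečka [7] proved that at least four patterns are needed.

**New results.** Put
$$T_1=\begin{pmatrix}1&\star&3\\ \star&2&\star\end{pmatrix},\qquad T_2=\begin{pmatrix}1&2\\4&3\end{pmatrix},\qquad T_3=\begin{pmatrix}1&2&3\\5&4&\star\end{pmatrix},$$
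and let $T_i'$ be $T_i$ with its two rows exchanged.

**Theorem 1.** *The six patterns $T_1,T_1',T_2,T_2',T_3,T_3'$ form a forcing set.*

The limit densities of these six patterns are determined by those of the $2\times3$ patterns, so Theorem 1 implies the main theorem of [2].

**Theorem 2.** *The following sixteen ordinary patterns form a forcing set: the $1\times4$ patterns $(2\,4\,1\,3)$ and $(3\,1\,4\,2)$, the patterns $T_2$ and $T_2'$, and the patterns*
$$\begin{pmatrix}2&3&4\\6&5&1\end{pmatrix}\ \begin{pmatrix}1&3&4\\6&5&2\end{pmatrix}\ \begin{pmatrix}1&2&4\\6&5&3\end{pmatrix}\ \begin{pmatrix}1&2&3\\6&5&4\end{pmatrix}\ \begin{pmatrix}1&2&3\\6&4&5\end{pmatrix}\ \begin{pmatrix}1&2&3\\5&4&6\end{pmatrix}$$
*together with the six obtained from them by exchanging the rows.*

**Theorem 3.** *No set of at most five generalized patterns, each with at most five entries, is forcing.*

Thus five is the least number of entries that permits forcing, by [2], and with that many entries the least number of patterns is exactly six. I do not claim that sixteen is optimal, or that Theorem 3 extends to patterns with more entries.

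## 2. Latinons

A *Latinon* on a standard atomless probability space $\Omega$ consists of a measure-preserving map $f:\Omega\to[0,1]$ and a measurable family $W(x,y)$ of probability measures on $[0,1]$. It is required that $\int W(x,y)\,dy$ is uniform for almost every $x$, and that $\int W(x,y)\,dx$ is uniform for almost every $y$.

To define $t(M)$, sample $k$ rows and $\ell$ columns from $\Omega$, sort them by their *positions* (their $f$-values), and sample the value of each cell $(x,y)$ independently from $W(x,y)$. Ties have probability zero. We use two known facts.

* Every sequence of Latin squares with orders tending to infinity has a subsequence whose densities converge to those of a Latinon, and every Latinon is such a limit [5].
* A Latinon has $t(M)=1/|M|!$ for all ordinary $M$ if and only if it is *uniform*, meaning that $W(x,y)$ is the uniform measure almost everywhere [2, Corollary 4].

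Hence $S$ is forcing if and only if every Latinon with $t(M)=1/|M|!$ for all $M\in S$ is uniform.

A *permuton* is a probability measure on $[0,1]^2$ with uniform marginals. A row $x$ defines a permuton $\pi_x$, the law of $(f(y),Z)$ for a random column $y$ and $Z\sim W(x,y)$. Put
$$N_x(s,z)=\pi_x([0,s]\times[0,z])-sz.$$
The condition on columns gives
$$\mathbb E_x N_x=0. \tag{1}$$
We say that *the rows are uniform* if $N_x=0$ for almost every $x$. All norms below are $L^2$ norms.

## 3. Proof of Theorem 1

Given columns $y,y'$, choose a random row $x$, and sample $Z\sim W(x,y)$ and $Z'\sim W(x,y')$ independently given $x$. Define
$$U_{y,y'}(z)=\mathbb P(Z<Z'\le z).$$

**Lemma 4.** *Suppose that the rows are uniform, and that $U_{y,y'}(z)\equiv z^2/2$ for almost all $(y,y')$ with $f(y)<f(y')$. Then the Latinon is uniform.*

*Proof.* Discard the null set of columns that violate the Latinon condition. Let $\Gamma_y(x,z)=W(x,y)([0,z])-z$. Give the columns the separable pseudometric $|f(y)-f(y')|+\|\Gamma_y-\Gamma_{y'}\|$, and put
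$$k(y,y')=\int_0^1U_{y,y'}(z)\,dz=\mathbb E\big[1_{Z<Z'}(1-Z')\big].$$

The function $k$ is lower semicontinuous. Indeed, if $y_n\to y$ and $y_n'\to y'$, then along a subsequence $W(x,y_n)\to W(x,y)$ and $W(x,y_n')\to W(x,y')$ weakly for almost every $x$. Since $1_{z<z'}(1-z')$ is lower semicontinuous, the portmanteau theorem and Fatou's lemma apply.

Let $\Sigma$ be the set of columns all of whose neighbourhoods have positive measure. It has full measure. Lower semicontinuity and the hypothesis give $k(y,y')\le1/6$ for all $y,y'\in\Sigma$ with $f(y)<f(y')$.

If $y'\in\Sigma$ is not a limit of points of $\Sigma$ with larger position, then $f(y')=\max f(\Sigma\cap O)$ for a member $O$ of a fixed countable base. Hence, for all but countably many $s$,
$$k(y,y')\le 1/6\qquad\text{for all }y,y'\in\Sigma\cap f^{-1}(s).$$

Let $\nu_s$ be the conditional law of $y$ given $f(y)=s$. For almost every $s$, the measure $\nu_s$ is concentrated on $\Sigma\cap f^{-1}(s)$. Since the rows are uniform, for almost every $s$ the measure $\int W(x,y)\,d\nu_s(y)$ is also uniform for almost every $x$. Therefore $\mathbb P(Z=Z')=0$ for $\nu_s^2$-almost all $(y,y')$. For these pairs,
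$$\frac13\ge k(y,y')+k(y',y)=\int_0^1\mathbb P(Z\le z,\ Z'\le z)\,dz=\frac13+\langle\Gamma_y,\Gamma_{y'}\rangle .$$
By continuity, any two elements of the support of the law of $\Gamma_y$ under $\nu_s$ have nonpositive inner product. Taking them equal shows that this support is $\{0\}$. So $\Gamma_y=0$ for almost every $y$. ∎

**Proposition 5.** *Suppose that the rows are uniform, that $t(T_2)+t(T_2')=1/12$, and that $t(T_3)+t(T_3')=1/60$. Then the Latinon is uniform.*

*Proof.* Let $y,y'$ be random columns, and let $I$ be the indicator of $f(y)<f(y')$. Write
$$U=U_{y,y'},\qquad u(z)=U(z)-z^2/2,\qquad \delta=u(1),\qquad V(z)=\mathbb P(z<Z'<Z).$$
For almost every pair of columns, $Z'$ is uniform and $\mathbb P(Z=Z')=0$. Hence $U$ is Lipschitz and
$$V(z)=U(z)-z+1-U(1)=\tfrac12(1-z)^2+u(z)-\delta. \tag{2}$$
Since the rows are uniform, $(f(y),Z)$ and $(f(y'),Z')$ are independent uniform points of the square. Thus
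$$\mathbb E\,[\,u(z)\mid f(y),f(y')\,]=0. \tag{3}$$

Given the two columns, two rows are independent. The pattern $T_2$ or $T_2'$ occurs when one row has $Z<Z'$, the other has $Z'<Z$, and the first has the smaller $Z'$. By (2),
$$\int V\,dU=\int_0^1U\,dz-\tfrac12U(1)^2=\frac1{24}+\int_0^1u\,dz-\frac\delta2-\frac{\delta^2}2.$$
Using (3), we get
$$t(T_2)+t(T_2')=4\,\mathbb E\Big[I\int V\,dU\Big]=\frac1{12}-2\,\mathbb E[I\delta^2].$$
So $\delta=0$ almost surely on $\{I=1\}$.

In $T_3$ and $T_3'$, the position and value of the entry in the third column form a uniform point of the square, independent of the other entries. By (2), (3) and $\delta=0$,
$$t(T_3)+t(T_3')=12\,\mathbb E\Big[I\,(1-f(y'))\int_0^1UV\,dz\Big]=\frac1{60}+12\,\mathbb E\Big[I\,(1-f(y'))\int_0^1u^2\,dz\Big].$$
Hence $u\equiv0$ almost surely on $\{I=1\}$, and Lemma 4 applies. ∎

*Proof of Theorem 1.* The entry 2 of $T_1$ has its own row and its own column. Adding $T_1'$ removes the constraint on the order of the two rows. So the column position and value of this entry form an independent uniform point $(s,z)$. By (1),
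$$t(T_1)+t(T_1')=12\,\mathbb E_x\iint(sz+N_x)\big((1-s)(1-z)+N_x\big)\,ds\,dz=\frac13+12\,\mathbb E_x\|N_x\|^2 .$$
If both densities equal $1/6$, the rows are uniform. Now apply Proposition 5. ∎

## 4. Proof of Theorem 2

We replace $T_1$ and $T_1'$ by means of an inequality for permutons. Write $\bar s=s-\frac12$ and $\bar z=z-\frac12$.

**Proposition 6.** *Let $\pi$ be a permuton and let $N(s,z)=\pi([0,s]\times[0,z])-sz$. Let $p$ be the probability that four independent points of $\pi$ form the pattern $2413$ or $3142$. Then*
$$p\le\frac1{12}-48\iint \bar s\,\bar z\,N(s,z)\,ds\,dz,$$
*with equality only if $\pi$ is uniform.*

*Proof.* For four points $(s_i,z_i)$, put $a_{ij}=\operatorname{sgn}(s_i-s_j)$ and $b_{ij}=\operatorname{sgn}(z_i-z_j)$. Let $\Sigma_1$ and $\Sigma_2$ be the sums, over all 24 labellings of the points, of
$$a_{12}a_{23}b_{34}b_{41}\qquad\text{and}\qquad a_{12}b_{23}a_{34}b_{41}$$
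respectively. Both sums are invariant under the symmetries of the square. On the seven symmetry classes of patterns they take these values:

| | 1234 | 1243 | 1324 | 1342 | 1432 | 2143 | 2413 |
|---|---|---|---|---|---|---|---|
| $\Sigma_1$ | 8 | 8 | 8 | 0 | 0 | 8 | −8 |
| $\Sigma_2$ | 8 | 8 | 8 | −8 | −8 | 8 | 8 |

So $\frac14-\frac1{16}\Sigma_1+\frac1{32}\Sigma_2$ is the indicator of the class $\{2413,3142\}$. Put
$$H(s,z)=\tfrac14\int\operatorname{sgn}(s-s')\operatorname{sgn}(z-z')\,d\pi(s',z')=N(s,z)+\bar s\bar z .$$
Integrate out points 1 and 3 in the first product, and points 2 and 4 in the second. This gives
$$p=\tfrac14-24\|H\|^2+12\,\mathbb E\,[H(s,z')H(s',z)], \tag{4}$$
where $(s,z)$ and $(s',z')$ are independent points of $\pi$.

Decompose $N=m+\alpha(s)+\beta(z)+n(s,z)$, where $m$ is constant and $\alpha,\beta,n$ have Lebesgue integral zero in each variable. Then
$$\|H\|^2=\tfrac1{144}+2\iint\bar s\bar zN+m^2+\|\alpha\|^2+\|\beta\|^2+\|n\|^2 .$$
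Hoeffding's covariance formula gives
$$\mathbb E[\bar s\bar z]=m,\qquad \mathbb E[\bar z\,1_{s\ge u}]=m+\alpha(u),\qquad \mathbb E[\bar s\,1_{z\ge v}]=m+\beta(v).$$
Since $N$ is the distribution function of $\pi-\mathrm{Leb}$, it follows that
$$\mathbb E[N(s,z')\,\bar s'\bar z]=\int(m+\alpha(u))(m+\beta(v))\,d(\pi-\mathrm{Leb})(u,v)=\mathbb E[\alpha(s)\beta(z)].$$
Expanding the decomposition also gives
$$\mathbb E[N(s,z')N(s',z)]=m^2+2\,\mathbb E[\alpha(s)\beta(z)]+\mathbb E[n(s,z')n(s',z)].$$
Substituting all this into (4), we obtain
$$p=\frac1{12}-48\iint\bar s\bar zN-24\,\mathbb E\big[(\alpha(s)-\beta(z))^2\big]-24\|n\|^2+12\,\mathbb E[n(s,z')n(s',z)].$$

Both $(s,z')$ and $(s',z)$ are uniform on the square, so the last expectation is at most $\|n\|^2$. This proves the inequality, and equality forces $n=0$. In that case $N=m+\alpha(s)+\beta(z)$. Since $N$ is continuous and vanishes on both axes, $N=0$. ∎

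*Proof of Theorem 2.* Apply Proposition 6 to $\pi_x$ and average over $x$. By (1), every Latinon satisfies
$$t(2\,4\,1\,3)+t(3\,1\,4\,2)\le 1/12,$$
with equality only if the rows are uniform. The six displayed $2\times3$ patterns are exactly the ordinary patterns extending $T_3$, so their densities sum to $t(T_3)$. The same holds for $T_3'$. Now apply Proposition 5. ∎

## 5. Proof of Theorem 3

Suppose that $S$ is forcing, that $|S|\le5$, and that every member has at most five entries. We may transpose all patterns, or reverse the order of the values in all of them.

Delete from $S$ the $1\times1$ pattern, and the patterns consisting of two entries in different rows and columns. Their densities are the same in every Latinon. To see this for the latter, expand the product of the three order indicators $\frac12(1\pm\operatorname{sgn})$. Terms with one or two signs vanish, because the row position, column position and value of a cell are pairwise independent. The term with three signs is antisymmetric in the two cells.

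Call a pattern *cyclic* if it has a $2\times2$ submatrix without stars. This submatrix is unique, and we call it the *core*. A fifth entry occupies the *extra cell*. All other patterns are *forests*. A forest is *thin* if it has one row or one column.

We will find a linear combination of the patterns in $S$ whose leading terms near the uniform Latinon are all nonnegative, and then show that no such combination exists. Gradient and Hessian obstructions of this kind are used for permutations in [1, 3, 7]. Here a quartic term, coming from the core, is also needed.

### 5.1 Perturbations

Let $\Omega=[0,1]\times\{\pm1\}^{\mathbb N}$, with $f$ the first coordinate. For a row $(r,\xi)$ and a column $(s,\eta)$, let $W$ have density $1+\sum_n g_n$ in the value $z$. The sum is finite, and each $g_n$ has one of the following forms, where $h=h_n(r,s,z)$ is bounded.

| $g_n$ | $h$ integrates to zero in | coefficient of $\varepsilon_n$ |
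|---|---|---|
| $\varepsilon_nh$ | each of $r,s,z$ | $L_M(h)$ |
| $\varepsilon_n^{1/2}\xi_nh$ | each of $s,z$ | $H_M(h)$ |
| $\varepsilon_n^{1/2}\eta_nh$ | each of $r,z$ | $H'_M(h)$ |
| $\varepsilon_n^{1/4}\xi_n\eta_nh$ | $z$ | $Q_M(h)$ |

For small $\varepsilon_n\ge0$ this is a Latinon. To compute $t(M)/(k!\,\ell!)$, take the product of $1+\sum g_n$ over the entries, average over the signs, and integrate over ordered row positions, column positions and values.

Only monomials in which every sign has an even exponent survive. So the result is a polynomial in the $\varepsilon_n$, whose linear coefficients are named in the table:

* $L_M$ is a sum over single entries.
* $H_M$ and $H'_M$ are sums over pairs of entries in a common row and in a common column, respectively.
* $Q_M$ is the integral of the product of $h$ over the core. It is zero for forests.

If only the fourth form is used, the polynomial is affine. For $\lambda\in\mathbb R^S$ write $Q_\lambda=\sum\lambda_MQ_M$, and similarly for $L,H,H'$.

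**Lemma 7.**
*(a) There is $\lambda\ne0$ with $L_\lambda=0$ and $H_\lambda,H'_\lambda,Q_\lambda\ge0$.*

*(b) Let $\mathcal H$ be a family of functions $h$ of the fourth kind that contains a nonzero function. Then some $Q_\lambda$ is nonnegative and not identically zero on $\mathcal H$.*

*Proof.* (a) Otherwise finitely many coefficient vectors generate $\mathbb R^S$ as a convex cone. Include among them a nonzero perturbation of the fourth kind. The density map then has a surjective derivative at $\varepsilon=0$, whose kernel contains a strictly positive vector. By the implicit function theorem, there are arbitrarily small strictly positive $\varepsilon$ that leave all densities in $S$ unchanged. These Latinons are not uniform, a contradiction.

(b) Otherwise the convex cone generated by the vectors $(Q_M(h))_{M\in S}$, $h\in\mathcal H$, is a linear subspace. Then some positive combination of these vectors, involving a nonzero $h$, vanishes. Since the density map is affine, this again contradicts forcing. ∎

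### 5.2 The core term

From now on, $a,b,c,d$ denote the four core cells *in some order*.

The *word* of a cyclic pattern lists its cells by increasing entry, writing $\bullet$ for the extra cell. The *level* of a word $u\bullet v$ is the length of $u$.

The *frame* of a five-entry cyclic pattern is a pair $(i,j)$. Here $i\in\{0,1,2\}$ is the number of core rows preceding the non-core row, and $i=*$ if there is no such row. The index $j$ is defined likewise for columns. Reading $*$ as a wildcard, a frame is a point or a line in the grid $\{0,1,2\}^2$, whose elements we call *sites*. A pattern is *active* at the sites of its frame.

A four-entry cyclic pattern is active at all sites, and its word counts as the sum of the five words obtained by inserting $\bullet$. Given $\lambda$, let
$$w_{ij}=\sum_{M\text{ active at }(i,j)}\lambda_M\,\mathrm{word}(M).$$

We use standard facts about path signatures, due to Chen and Chow; see [4, Chapter 7]. The signature of a path in a finite-dimensional space $E$ is its series of iterated integrals in the tensor algebra of $E$, here truncated at degree four. Concatenation of paths multiplies signatures. The signatures of piecewise linear paths are exactly the exponentials of Lie polynomials, and they form a group.

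Let $E$ be a finite-dimensional space of bounded functions of $(r,s)$, and take
$$X=\exp(G+A+P+R),\qquad Y=\exp(-G+B+P'+R'),$$
where the summands are arbitrary Lie elements of degrees $1,2,3,4$, in this order.

Place the core cells at the corners of a rectangle $\{r<r'\}\times\{s<s'\}$. For a word $u$ in these cells, let $X^u$ be the degree-$|u|$ component of $X$ evaluated at the corresponding corners. For example,
$$X^{ab}=\tfrac12G_aG_b+A_{ab},\qquad X^{abc}=\tfrac16G_aG_bG_c+\tfrac12(A_{ab}G_c+G_aA_{bc})+P_{abc}.$$
Let $q_{ij}$ be the polynomial obtained from $w_{ij}$ by replacing each $u\bullet v$ with $X^uY^v$.

Run a path with signature $X$ for $z\in[0,\epsilon]$, stay still, and run a path with signature $Y$ for $z\in[1-\epsilon,1]$. The whole path is closed, so its derivative $h$ is of the fourth kind. As $\epsilon\to0$, the value $Q_\lambda(h)$ tends to
$$q(X,Y)=\int_{r<r',\,s<s'}\ \sum_{i,j}p_i(r,r')\,p_j(s,s')\,q_{ij},$$
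where $p_0(r,r')=r$, $p_1(r,r')=r'-r$ and $p_2(r,r')=1-r'$. In particular, $Q_\lambda\ge0$ implies $q\ge0$.

We will often test $q$ with the commutator
$$\Theta_\rho=[\,1_{s<1/2},\ \rho(r)1_{s>1/2}\,].$$
It vanishes on two corners in the same column. On a left corner followed by a right corner, it equals $1_{s<1/2<s'}$ times the value of $\rho$ in the row of the right corner.

**Lemma 8.** *$S$ contains at least two five-entry cyclic patterns.*

*Proof.* Let $\mathcal H$ consist of those $h$ with $Q_M(h)=0$ for every ordinary $2\times2$ pattern $M$. It contains the functions constructed above whenever $XY=1$.

It also contains them when $XY=\exp\Theta_\rho$ and $\int\rho=0$. In that case each such $Q_M(h)$ is a multiple of $\int_{r<r'}\rho(r)\rho(r')=0$.

If the lemma fails, Lemma 7(b) shows that $S$ has exactly one five-entry cyclic pattern, and that its $Q_M$ does not change sign on $\mathcal H$. Let its word be $u\bullet v$. By reversal, assume $|u|\ge2$.

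If $|u|\ge3$, take $Y=X^{-1}$. For suitable $G$, the function $q$ is a nonconstant affine function of $P$ or of $R$, so it changes sign.

If $|u|=2$, transpose so that the cells of $v$ lie in different columns. Take $X=\exp G$ with $G\equiv1$, and $Y=X^{-1}\exp\Theta_\rho$. Then $q$ is a constant plus $\int\rho\,\psi$, where $\psi$ is a nonzero polynomial vanishing at $0$ or at $1$. Since $\psi$ is not constant, $q$ changes sign as $\rho$ ranges over functions of integral zero. ∎

**Lemma 9.** *If $Q_\lambda\ge0$, the following hold at every site. So do the mirror images of (Q1)–(Q3) under reversal, which exchanges $A$ and $B$.*

* **(Q1)** *The level-4 part of $w_{ij}$, with $\bullet$ deleted, is orthogonal to all Lie polynomials.*
* **(Q2)** *Fix the last core letter, and take the level-4 part minus the level-3 part. Its total coefficient is the same for each of the three possible second letters.*
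* **(Q3)** *If no site has a word of level 4, then $A$ does not occur in $q_{ij}$.*
* **(Q4)** *If $\{a,b\}$ is a diagonal of the core, then $A_{ab}A_{cd}$ does not occur in $q_{ij}$.*

*Proof.* Fix a rectangle, and identify each core cell with the indicator of a small box around its corner. Any rectangle with corners in two opposite boxes has all four corners in their respective boxes. So substituting Lie polynomials in these indicators, and shrinking the boxes, extracts coefficients of $\sum p_ip_jq_{ij}$. The nine products $p_ip_j$ are linearly independent. Hence a coefficient that vanishes for all rectangles vanishes at each site.

The nonnegative function $q$ is affine in $R$ and in $P$, so it does not depend on them. Independence of $R$ gives (Q1).

Next, $\frac12(PG+GP)$ differs from $PG$ by a Lie element, while level 3 contributes $-PG$. So the difference in (Q2), with its last letter removed, is orthogonal to all brackets
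$$[[a,b],c]=abc+cba-bac-cab.$$
This is (Q2).

Under the hypothesis of (Q3), $q$ is affine in $A$, hence independent of $A$. Take $A=[a,b]$, together with either $B=[c,d]$ or $G$ in the span of $c$ and $d$.

For (Q4), take $G=B=0$ and $A=[a,b]\pm[c,d]$. Only the cross term survives, and it takes both signs. ∎

Call a combination of orderings of $a,b,c,d$ a *relation* if it is orthogonal to all Lie polynomials. The six brackets $[\cdot,[\cdot,[\cdot,d]]]$ form a basis of the multilinear Lie polynomials [8]. Expanding them shows that the six words ending in $d$ form a basis modulo relations, and that
$$abdc\equiv-(abc+acb+cab)d,\qquad adbc\equiv(acb+cab+cba)d,\qquad dabc\equiv-cbad. \tag{5}$$

This has two consequences.

* A nonzero relation involves at least two different last letters.
* A nonzero relation with at most three words is a multiple of $abcd+dcba$.

For the second, note that every word is equivalent to minus its reverse. Among three words, no two equal or mutually reverse, two share an end letter. By (5), these two are distinct basis vectors up to sign. The third is, up to sign, another basis vector or a sum of three. So the three words are independent.

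### 5.3 The combinations with $Q_\lambda\ge0$

Write $\langle b\rangle\bullet d$ for either of the two level-3 words with second letter $b$ and last letter $d$.

**Lemma 10.** *Suppose $Q_\lambda\ge0$. Up to reversal and multiplication by a nonzero scalar, one of the following holds.*

* **(N)** *$\lambda$ vanishes on the four-entry cyclic patterns, and all $w_{ij}$ are zero.*
* **(T)** *The four-entry cyclic part of $\lambda$ is $abcd+dcba$, where $\{a,b\}$ is a row or a column.*
* *All cyclic patterns in the support of $\lambda$ have five entries and the same frame, and their word sum is one of C1–C3 or A1–A4 below.*

$$\begin{aligned}
\text{C1: }&\ (ab+ba)\bullet(cd+dc),\\
\text{C2: }&\ (ab+ba)\bullet cd+a\bullet(bcd+cbd+cdb),\\
\text{C3: }&\ (ab+ba)\bullet cd-a\bullet(bdc+dbc+dcb),\\
\text{A1: }&\ (dcba+abcd)\bullet{}+\langle c\rangle\bullet a+\zeta,\\
\text{A2: }&\ \big(bdca-(bac+abc+acb)d\big)\bullet{}+\langle d\rangle\bullet a,\\
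\text{A3: }&\ \big(bcda+(abc+bac+bca)d\big)\bullet{}+\langle c\rangle\bullet a,\\
\text{A4: }&\ \big((bcd-dcb)a+(bac+bca)d\big)\bullet{}-\langle b\rangle\bullet d.
\end{aligned}$$

*In A1, $\zeta$ is either a combination of the words $\langle b\rangle\bullet d$ with total coefficient $1$, or $-\langle a\rangle\bullet d-\langle c\rangle\bullet d$.*

*Proof.* We begin with two observations.

(O1) Suppose that a sum of five-letter words satisfies (Q1) and (Q2) and has a nonzero level-4 part. That part has at least two last core letters. By (Q2), each of these is the last core letter of at least two words of level 3 or 4. So the sum has at least four such words.

(O2) The indicator functions of distinct frames are linearly independent, unless there are at least four frames and three of them are pairwise disjoint. Indeed, a dependence must involve a line, and each of its three sites must lie in a further frame. In particular, the frames in the support of $\lambda$ are independent whenever four five-entry patterns of the support are active at one site.

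*Four-entry cyclic patterns.* By Lemma 8 there are at most three of these. Their word sum is a relation. Otherwise (Q1) and its mirror image would require, at each of the nine sites, active five-entry patterns of levels 4 and 0. That takes at least six patterns.

If this relation is nonzero, it is a multiple of $abcd+dcba$. The remaining patterns then satisfy (Q1) and (Q2) on their own, so by (O1) they have no level-4 part. Now (Q4) gives (T).

Assume from now on that the four-entry part is zero and that some $w_{ij}$ is nonzero.

*Case C: no site has a word of level 0 or 4.* By Lemma 9, each $q_{ij}$ is a multiple of $G_aG_bG_cG_d$. Divide the words of a nonzero $w_{ij}$ into groups as follows: level 3 by the last letter, level 1 by the first letter, and level 2 by the set of the first two letters. The terms containing $P$, $P'$ or a product $AB$ must cancel within each group. So each nonempty group has at least two words, and there are at most two groups.

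The polynomials of the four or six possible words of a group are linearly independent, and they sum to $\pm G_aG_bG_cG_d$. So if one group alone gives a multiple of this monomial, we have C1.

Otherwise there are two groups, and their terms linear in $A$ and $B$ cancel each other. Different groups share at most one variable of the form $A_{ab}$ or $B_{ab}$, and two groups of level 2 share none. A two-word group of level 3 is a multiple of $(abc-cba)\bullet d$. It contains two such variables, so it cannot occur. The same holds at level 1.

Hence one group has two words, has level 2, and contains just one such variable. Up to reversal it is $(ab+ba)\bullet cd$. The other group has three words and level 1, say with first letter $a$. It is determined up to adding a multiple of the sum of all six words of its group. Since
$$Y^{bcd}+Y^{cbd}+Y^{cdb}=-G_bY^{cd},$$
we obtain C2 or C3.

In each case at least four patterns are active at one site. By (O2), the linear conditions just used hold for the word sum of each frame separately. One frame carries at least four patterns, and a single pattern does not satisfy the conditions. So there is only one frame.

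*Case A: after reversal, some site has a word of level 4.* By (O1), four patterns of level 3 or 4 are active there. A fifth cyclic pattern in the support cannot have level 0 or 1, by the mirror images of (Q1) and (Q2). It then cannot have level 2 either, by the mirror image of (Q3). As before, (O2) shows that there is only one frame.

Group the words by their last core letter. There are exactly two groups, say with last letters $a$ and $d$, and both contain words of level 4. One group, say that of $a$, has exactly two words. By (Q2) these have the same second letter.

Up to scaling and exchanging $b$ with $c$, the level-4 part of this group is therefore one of
$$dcba,\qquad bdca,\qquad bcda,\qquad (bcd-dcb)a,\qquad (bdc-cdb)a.$$
Then (Q1) and (5) determine the level-4 part of the other group. Together with the bound of five words, (Q2) gives the level-3 parts. The first four possibilities yield A1–A4.

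In the fifth, the level-4 part is $(bdc-cdb)a+(cab-bac)d$. Its part quadratic in $A$ is
$$A_{ab}A_{cd}-A_{ac}A_{bd}.$$
By (Q4), the diagonals are $\{a,d\}$ and $\{b,c\}$. Take $G=0$, and let $A$ be first $\Theta_1$ and then its transpose. The two values of $q$ have opposite signs, a contradiction. ∎

Apply Lemma 7(b) to the family of all $h$. The resulting combination is not of type (N), because $Q_\lambda$ depends linearly on the $w_{ij}$. Together with Lemma 8, this proves:

**(∗)** *Either $S$ contains two four-entry cyclic patterns, or its patterns have at least four different five-letter words. In both cases $S$ contains at most one forest.*

### 5.4 The gradient and Hessian terms

Fix $\lambda$ from Lemma 7(a), rescaled as in Lemma 10. The rescaling may change its sign, which affects none of the arguments below. Let $F$ be the forest in the support of $\lambda$, if there is one. Put
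$$\beta^k_i(r)=\frac{r^{i-1}(1-r)^{k-i}}{(i-1)!\,(k-i)!}.$$
For fixed $k$, these polynomials are linearly independent and have constant sum.

**The gradient.** If the entry $v$ of a $k\times\ell$ pattern $M$ lies in row $i$ and column $j$, put
$$\tau_{M,v}=(\beta^k_i)'(r)\,(\beta^\ell_j)'(s).$$
Test $L_\lambda=0$ on $h=\partial_r\partial_s\partial_z\chi$, for smooth compactly supported $\chi$. This shows that
$$\sum_M\lambda_M\sum_v\tau_{M,v}\,\beta_v^{|M|}(z)\quad\text{does not depend on }z. \tag{6}$$
Let $K_v=\sum\lambda_M\tau_{M,v}$, summed over the five-entry cyclic patterns. In all cases but (T) we obtain the following.

* **(G1)** If $F$ is thin or absent, then $K_1=\dots=K_5$.
* **(G2)** If $K_1=K_2=K_3$, or if $K_1=K_2$ and $K_4=K_5$, then $F$ is thin or absent.
* **(G3)** If $K_4=K_5$, then all differences $K_u-K_v$ are proportional to one function.

Indeed, a thin forest has all $\tau_{F,v}=0$. Any other forest has at least three entries. Two of its entries have equal $\tau$ only if it is a $2\times2$ matrix and they lie on a diagonal, and then all three $\tau$'s agree up to sign. Differentiating (6) at $z=0$ and $z=1$ now gives (G2) and (G3).

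When the cyclic patterns share a frame, we also write $a,b,c,d$ for the $\tau$'s of the core cells.

* For $3\times3$ patterns these four functions are independent, and the extra cell has $\tau=a+b+c+d$.
* For $2\times3$ patterns, the two cells of each core column sum to zero, and these two identities span all linear dependences. The $3\times2$ case is symmetric.

**The Hessian.** A *domino* is a pair of entries in the same row and in adjacent columns. For $u<v$ and $z<z'$, define the *bracket*
$$[u,v]_m=\frac{z^{u-1}(z'-z)^{v-u-1}(1-z')^{m-v}}{(u-1)!\,(v-u-1)!\,(m-v)!},\qquad [v,u]_m=-[u,v]_m .$$
We omit the subscript when $m=5$. Call a function *exact* if it has the form $\varphi(z')-\varphi(z)$.

**Lemma 11.** *For all $r$ and $s$, the sum*
$$\sum_M\lambda_M\sum_{\rm dominoes}\beta_i^k(r)\,\beta_j^{\ell-1}(s)\,[M_{i,j},M_{i,j+1}]_{|M|} \tag{7}$$
*is exact.*

*Proof.* We have
$$H_\lambda(h)=\int_{s<s'}J(r,s,s',z,z')\,h(r,s,z)\,h(r,s',z'),$$
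integrated over all five variables, where $J$ is polynomial in $r,s,s'$. For $z<z'$, the sum (7) equals
$$D=J(r,s,s,z,z')-J(r,s,s,z',z).$$
Take
$$h=\partial_s\big[\chi(r,s)\big(\phi(z)\cos\omega s+\psi(z)\sin\omega s\big)\big],$$
where $\chi$ is smooth and compactly supported and $\int\phi=\int\psi=0$. Integration by parts gives, as $\omega\to\infty$,
$$H_\lambda(h)=\frac\omega2\int\chi^2\,D\,\phi(z)\psi(z')+O(1).$$
Since $H_\lambda$ does not change sign and we may negate $\psi$, the integral vanishes for all $\chi,\phi,\psi$. So $D$ is a function of $z$ plus a function of $z'$. Being antisymmetric, it is exact. ∎

We need three facts about brackets.

* **(B1)** At $z'=z$, a bracket is zero or a multiple of $z^i(1-z)^j$ with $i+j=m-2$. In the basis $(1-z)^3,\ z(1-z)^2,\ z^2(1-z),\ z^3$, its coordinates therefore do not have mixed signs.
* **(B2)** A single bracket is exact only if it is $\pm[1,3]_3$. Indeed, a nonzero exact function vanishes identically neither at $z=0$ nor at $z'=1$, and $(z'-z)^j$ is exact only for $j=1$.
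* **(B3)** The sum $\sum_{u<v}c_{uv}[u,v]$ is exact if and only if $c_{uv}=\kappa_{v-1}-\kappa_u$ for some $\kappa_1,\dots,\kappa_4$. To see this, write $\varphi=\sum\kappa_i\beta^4_i$ and expand.

**Lemma 12.** *Suppose that the cyclic patterns in the support of $\lambda$ are $2\times3$ with a common frame, and that $F$ is thin or absent. Fix two adjacent columns. Let $D$ be the $\lambda$-weighted sum of the brackets of the cyclic patterns' dominoes in these columns. Then the homogeneous cubic part of $D$ is a multiple of $z'^3-z^3$. If $F$ is absent, $D$ is exact.*

*Proof.* Evaluate (7) at $r=\frac12$ and at $s=0$ or $s=1$. This proves the claim unless $F$ is a single row with five entries, since smaller forests contribute only terms of degree at most two.

In the remaining case, the cyclic part of (7) is affine in $s$. Differentiating twice at $s=0$ shows that a combination of three different brackets, with coefficients of absolute values $1,2,1$, is exact. But if exactly three of the pairwise differences of $\kappa_1,\dots,\kappa_4$ are nonzero, they have equal absolute values. This contradicts (B3). ∎

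### 5.5 Excluding the cases of Lemma 10

**Case (N).** Every word in the support is carried by at least two patterns. By (∗), there is at most one such word, and at most three patterns carry it. By (O2), the cyclic part of $\lambda$ is zero or a multiple of $M-M'$, where $M$ and $M'$ have the same word and frame.

In the second alternative, $M$ and $M'$ differ only in which core row or column contains the extra cell. Their contribution to (6) is a nonzero multiple of a single $\beta^5_v(z)$, which has degree four. To cancel it, $F$ must be non-thin with five entries, four of which have equal $\tau$. This is impossible.

So $\lambda$ is supported on $F$. By (G2), $F$ is thin, say a row. By Lemma 11, each of its dominoes has an exact bracket. By (B2), $F$ has three entries and both of its dominoes are $\{1,3\}$, which is absurd.

**Case (T).** Transpose so that $\{a,b\}$ is a row, and evaluate (7) at $r=s=0$. Only dominoes in top left corners contribute. Up to a factor, the two four-entry patterns give $(1-z')^2-z^2$. There are at most three further brackets, and by Lemma 8 at most one of them has $m<5$.

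The sum must vanish at $z'=z$. There $(1-z')^2-z^2$ has coordinates $(1,1,-1,-1)$ in the basis of (B1), and a bracket with $m=5$ changes at most one coordinate. So a bracket with $m<5$ must cancel at least two coordinates. Its vector is proportional to one of
$$(1,3,3,1),\ (1,2,1,0),\ (0,1,2,1),\ (0,1,1,0),\ (1,1,0,0),\ (0,0,1,1).$$
Only the last two can do so, and the other two brackets are then determined. The total is $-z^2(z'-z)$ or $(1-z')^2(z'-z)$. Neither is exact.

**Cases C2, C3, A2, A3, A4.** These have five words, so $F$ is absent and (G1) applies. In C2 and C3,
$$K_4-K_5=3(c-d).$$
In A2, A3 and A4, the combination $K_1-2K_2+K_3$ equals, respectively,
$$2(b+c-2d),\qquad 2(b+d-2c),\qquad -2(a+c-2b).$$
None of these vanishes in any frame, a contradiction.

**Case C1.** Here $K_1=K_2=2(a+b)$ and $K_4=K_5=2(c+d)$. By (G2), $F$ is thin or absent, and then $a+b=c+d$ by (G1). So, after transposing, the patterns are $2\times3$ with core columns $\{a,b\}$ and $\{c,d\}$.

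After reversal, the extra column is adjacent to $\{a,b\}$. For these two columns,
$$\pm D=\alpha_1[1,3]+\alpha_2[2,3],\qquad \alpha_1+\alpha_2=4.$$
The cubic part, $\frac12z'^2\big(\alpha_1(z'-z)+\alpha_2z\big)$, is nonzero and divisible by $z'$. This contradicts Lemma 12.

**Case A1.** The part of the polynomial quadratic in $A$ is $A_{ab}A_{cd}$. By (Q4), we may transpose so that $\{a,b\}$ and $\{c,d\}$ are the core rows. For either form of $\zeta$,
$$K_1-2K_2+K_3=2(a+d-b-c). \tag{8}$$
Either the support has five cyclic patterns and $F$ is absent, or it has exactly four. In the latter case their coefficients are all 1, and their words are
$$abcd\bullet,\qquad dcba\bullet,\qquad \langle b\rangle\bullet d,\qquad \langle c\rangle\bullet a. \tag{9}$$

*(i) The core columns are adjacent.* Evaluate (7) at the endpoint $s\in\{0,1\}$ that selects these two columns. The forest contributes at most one domino there, since two would form a core. The two core rows have independent weights in $r$. Hence the weighted sum of the brackets of the cell pair $(a,b)$, plus a multiple of one bracket of $F$, is exact.

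In this weighted sum $[3,4]$ has coefficient $-1$, so $F$ is present and (9) holds. Then $[1,2]$ has coefficient 1 or 2. By (B1), one bracket cannot cancel both at $z'=z$.

*(ii) The extra column lies between the core columns, and there are three rows.* The right side of (8) is nonzero, so $F$ is present and (9) holds. Then $K_4=K_5$ and $K_4-K_2=3(a+d)$. This is not proportional to (8), contradicting (G3).

*(iii) The extra column lies between the core columns, and there are two rows.* We first show that the core columns are $\{a,d\}$ and $\{b,c\}$, and that $F$ is thin or absent. With five cyclic patterns, this follows from (8) and (G1).

With the four patterns (9), put $G\equiv1$. The polynomial becomes
$$A_{ab}A_{cd}-\tfrac14+\tfrac{\sigma}2(A_{ab}+A_{bc})+\tfrac{\sigma'}2(A_{dc}+A_{cb}).$$
Here $\sigma=-1$ for $abc\bullet d$ and $\sigma=1$ for $cba\bullet d$. Similarly, $\sigma'=-1$ for $dcb\bullet a$ and $\sigma'=1$ for $bcd\bullet a$.

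Taking $A$ to be a multiple of the transpose of $\Theta_1$ kills the quadratic term. Since $q$ does not change sign, this forces $\sigma=\sigma'$.

Next take $A=\Theta_\rho$ with $\int\rho=0$. The quadratic term integrates to zero. If $a$ and $d$ were in different columns, the linear term would be a nonzero multiple of $\int\rho(r)(1-2r)\,dr$, and $q$ would change sign. So $a+d=b+c=0$. As $\sigma=\sigma'$, we get $K_1=K_2=K_3=0$, and (G2) shows that $F$ is thin or absent.

Now apply Lemma 12 to the column $\{b,c\}$ and the extra column. We have
$$\pm D=\alpha_2[2,5]+\alpha_3[3,5]+\gamma_1[1,4]+\gamma_2[2,4]+\gamma_3[3,4],$$
where $\alpha_2+\alpha_3=2$ and $\gamma_1+\gamma_2+\gamma_3\in\{2,-1\}$.

With five cyclic patterns, $D$ is exact. The brackets $[1,3]$ and $[1,5]$ do not occur, so $\kappa_1=\kappa_2=\kappa_4$ in (B3). Hence $\alpha_2=0$, $\alpha_3=2$ and $(\gamma_1,\gamma_2,\gamma_3)=(-2,-2,0)$. The $\gamma$'s sum to $-4$, a contradiction.

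With four cyclic patterns, the coefficients are integers and the $\gamma$'s sum to 2. Twice the cubic part is
$$\alpha_2z(z'-z)^2+\alpha_3z^2(z'-z)-\gamma_1z'(z'-z)^2-2\gamma_2zz'(z'-z)-\gamma_3z^2z'.$$
This must be a multiple of $z'^3-z^3$. Setting $z'=z$ gives $\gamma_3=0$. The coefficients of $zz'^2$ and $z^2z'$ then give $\alpha_2+4\gamma_1=4$ and $\alpha_2+\gamma_1=2$. So $3\gamma_1=2$, a contradiction.

Every case of Lemma 10 is impossible, which contradicts Lemma 7(a). This proves Theorem 3. ∎

## References

1. T. F. N. Chan, D. Král', J. A. Noel, Y. Pehova, M. Sharifzadeh and J. Volec, *Characterization of quasirandom permutations by a pattern sum*, Random Structures & Algorithms 57 (2020), 920–939.
2. J. W. Cooper, D. Král', A. Lamaison and S. Mohr, *Quasirandom Latin squares*, Random Structures & Algorithms 61 (2022), 298–308; arXiv:2011.07572.
3. G. Crudele, P. Dukes and J. A. Noel, *Six permutation patterns force quasirandomness*, Discrete Analysis 2024:8.
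4. P. K. Friz and N. B. Victoir, *Multidimensional Stochastic Processes as Rough Paths*, Cambridge University Press, 2010.
5. F. Garbe, R. Hancock, J. Hladký and M. Sharifzadeh, *Limits of Latin squares*, Discrete Analysis 2023:8.
6. D. Král' and O. Pikhurko, *Quasirandom permutations are characterized by 4-point densities*, Geometric and Functional Analysis 23 (2013), 570–579.
7. M. Kurečka, *Lower bound on the size of a quasirandom forcing set of permutations*, Combinatorics, Probability and Computing 31 (2022), 304–319.
8. C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
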